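\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amstext}
\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\n}{\nabla}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Unit vector fields of least volume]{Unit vector fields of least volume on even-dimensional spheres}
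\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 49Q20, 57R25}
\keywords{unit vector fields, Sasaki metric, Gluck--Ziller problem, isolated singularities, vortices, ball construction}

\begin{abstract}
We solve the Gluck--Ziller problem for unit vector fields with isolated singularities on the unit sphere $\sph^n$, $n$ even. Whatever the number, the positions and the indices of the singularities, the volume of the field is at least $\pi|\sph^{n-1}|$. Equality holds only for the radial fields and, when $n=2$, for their rotations by a constant angle. The proof rests on a sharp inequality for vector fields of constant divergence with integer point sources of either sign, which we obtain by growing and merging tubes. The same inequality gives the minimizers on two-spheres of any radius, and the minimizers of the $L^\gamma$ energy for $n-1\leq\gamma<n$.
\end{abstract}

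\maketitle

\tableofcontents

\section{Introduction}

The volume of a unit vector field is the volume of its graph in the unit tangent bundle with the Sasaki metric. Gluck and Ziller \cite{GZ} asked which fields on a round sphere have the least volume, and the question has been studied in \cite{BG}, \cite{BCJ}, \cite{BCN}, \cite{BCGN}, \cite{BGG}, \cite{Jo} and \cite{Pe} among others; see also the monograph \cite{Gi}. In \cite{GZ} it is shown that the Hopf fields are the minimizers on $\sph^3$. In higher odd dimensions they are not, \cite{Jo}, \cite{Pe}. Brito, Chac\'on and Naveira \cite{BCN} proved that on an odd-dimensional sphere the volume of a unit field is at least that of the \emph{radial field}, which is tangent to the meridians and singular at two antipodal points. Fields on antipodally punctured odd-dimensional spheres are treated in \cite{BGG}.

On an even-dimensional sphere every unit field has singularities, so the problem must be posed for singular fields. The results known to us concern $\sph^2$, and they restrict the singularities. Brito, Chac\'on and Johnson \cite{BCJ} showed that the radial field is a minimizer among fields that are singular only at two antipodal points, and in \cite{BCGN} the minimizers are found when the indices at these two points are prescribed. Borrelli and Gil-Medrano \cite{BG} consider instead the fields whose graph closes up to a surface without boundary, and they prove that in this class the Pontryagin fields are minimizers on the unit sphere. The situation is better for the Dirichlet energy: Brito and Walczak \cite{BW} proved that on $\sph^n$, $n>3$, the radial field minimizes it among all unit fields with finitely many singularities.

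Our purpose is to prove the corresponding statement for the volume in every even dimension. As far as we know it is new already on $\sph^2$, and for even $n\geq4$ no sharp bound was available even for two antipodal singularities. There are two difficulties. The bound of \cite{BCN} uses the even symmetric functions of $\n V$, whose integrals do not depend on the field. In even dimension we need the odd ones, and these carry a flux whose sources are the singularities. Moreover a singularity of negative index acts as a sink, so one has to show that no arrangement of sources and sinks does better than two antipodal sources.

The plan is the following. In section two we fix the notation and introduce vortex fields, that is, vector fields of divergence $-1$ with integer point sources.

In section three we attach a vortex field $X$ to each unit field $V$. It is Chern's transgression form \cite{Ch}, written as the volume swept out by half great circles.

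In section four we bound the volume integrand of $V$ from below by a convex function of $|X|$, with equality for the radial field.

In section five we grow and merge a family of tubes around the sources. This is a variant of the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, in which tubes replace balls so that the constants stay sharp. The rule that a neutral cluster stops growing comes from the moat-growing method of Goemans and Williamson \cite{GW}.

In section six we use the tubes to prove Theorem \ref{th:vortex}
\begin{quote}
\emph{For every convex non-decreasing function $G$, the integral of $G(|X|)$ over $\sph^n$ is minimized, among all vortex fields, by the rotationally symmetric field with two antipodal unit sources.}
\end{quote}

Finally, in section seven we obtain our main result, Theorem \ref{th:main}
\begin{quote}
\emph{Let $n$ be even and let $V$ be a smooth unit vector field on the complement of a finite subset of $\sph^n$. Then $\vol(V)\geq\pi|\sph^{n-1}|$. Moreover}
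\begin{enumerate}
\item \emph{if $n\geq4$, equality holds exactly when $V$ is a radial field;}
\item \emph{if $n=2$, equality holds exactly when $V$ makes a constant angle with a radial field.}
\end{enumerate}
\end{quote}
We also find the minimizers of the $L^\gamma$ energy, Theorem \ref{th:energy}, and of the volume on two-spheres of arbitrary radius, Corollary \ref{cor:radius}.

\section{Preliminaries}

Throughout, $n\geq2$ is even and $d:=n-1$ is odd. The unit sphere $\sph^n\subset\rr^{n+1}$ has Levi-Civita connection $\n$ and volume form $\Omega_x=\det(x,\cdot,\dots,\cdot)$. Integrals without a domain are taken over $\sph^n$, and $|E|$ is the volume of $E$. We write $B_s(p)$ for the closed geodesic ball of radius $s$, and we put
\[
v(s):=|B_s(p)|=|\sph^d|\int_0^s\sin^dt\,dt,\qquad q:=v(\pi/2)=\tfrac12|\sph^n|.
\]

By a \emph{unit field} we mean a smooth unit tangent vector field $V$ on $\sph^n\setminus S$, where $S$ is any finite set. Its \emph{volume} is
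\begin{equation}\label{def:vol}
\vol(V):=\int\mathcal{J}(V),\qquad \mathcal{J}(V):=\sqrt{\det\big(I+(\n V)^t\,\n V\big)}.
\end{equation}
Let $r=\dist(\cdot,p)$ for some $p\in\sph^n$. We call $\n r$ the \emph{radial field} with pole $p$. Then $-\n r$ is the radial field with pole $-p$. The covariant derivative of $\n r$ vanishes on $\n r$ and equals $\cot r$ times the identity on the orthogonal complement. Hence
\begin{equation}\label{eq:radialvol}
\mathcal{J}(\n r)=\sin^{-d}r,\qquad \vol(\n r)=\pi|\sph^{d}|.
\end{equation}

\begin{definition}\label{def:vortex}
A \emph{vortex field} is a smooth vector field $X$ on the complement of a finite set $S\subset\sph^n$ such that $\divv X=-1$ and, for every $p\in S$, the \emph{charge}
\[
k_p:=\frac1q\Big(v(\eps)+\int_{\partial B_\eps(p)}\escpr{X,\nu}\Big)
\]
is an integer. Here $\nu$ is the outer unit normal and $\eps>0$ is small.
\end{definition}

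By the divergence theorem $k_p$ does not depend on $\eps$, and
\begin{equation}\label{eq:total}
\sum_{p\in S}k_p=2.
\end{equation}
The \emph{model field} with pole $p$ is
\begin{equation}\label{def:model}
X_0:=f(r)\,\n r,\qquad f(r):=\frac{1}{\sin^dr}\int_r^{\pi/2}\sin^dt\,dt.
\end{equation}
It is a vortex field with charge $1$ at $p$ and at $-p$. We have $f(\pi-r)=-f(r)$ and
\begin{equation}\label{eq:fprime}
f'=-1-d\,f\cot r,
\end{equation}
so $f$ is a decreasing bijection from $(0,\pi/2]$ onto $[0,\infty)$.

\begin{lemma}\label{lem:weak}
Let $X$ be a vortex field with $\int|X|<\infty$. Then for every Lipschitz function $\varphi$ on $\sph^n$
\begin{equation}\label{eq:weak}
\int\escpr{X,\n\varphi}=\int\varphi-q\sum_{p\in S}k_p\,\varphi(p).
\end{equation}
\end{lemma}

\begin{proof}
Apply the divergence theorem to $\varphi X$ outside the balls $B_\eps(p)$, $p\in S$. The boundary term at $p$ differs from $-\varphi(p)(qk_p-v(\eps))$ by at most $\mathrm{Lip}(\varphi)\,\eps\int_{\partial B_\eps(p)}|X|$. Since $|X|$ is integrable, the sum of these errors tends to zero along some sequence $\eps\to0$.
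\end{proof}

\section{The flux field of a unit vector field.}

Given a unit field $V$, we push each point along the great circle in the direction of $V$, much as in Milnor's proof of the hairy ball theorem \cite{Mi}:
\[
F(t,x)=F_t(x):=\cos t\;x+\sin t\;V(x),\qquad t\in[0,\pi],\quad x\in\sph^n\setminus S.
\]
Write $F^*\Omega=F_t^*\Omega+dt\wedge\beta_t$, where $\beta_t$ is a $d$-form on $\sph^n\setminus S$. Since $F_t\wedge\partial_tF_t=x\wedge V$, we have
\begin{equation}\label{eq:beta}
\beta_t(w_1,\dots,w_d)=\Omega\big(V,\ \cos t\,w_1+\sin t\,\n_{w_1}V,\ \dots,\ \cos t\,w_d+\sin t\,\n_{w_d}V\big).
\end{equation}

\begin{definition}
The \emph{flux field} of $V$ is the vector field $X$ on $\sph^n\setminus S$ determined by
\[
\iota_X\Omega=\Pi:=\frac12\int_0^\pi\beta_t\,dt.
\]
\end{definition}

\begin{proposition}\label{prop:flux}
The flux field of a unit field is a vortex field. The flux field of the radial field with pole $p$ is the model field with pole $p$.
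\end{proposition}

\begin{proof}
The form $F^*\Omega$ is closed, so $\partial_t(F_t^*\Omega)$ is the exterior derivative of $\beta_t$. Now $F_0$ is the identity and $F_\pi$ is the antipodal map, which reverses orientation because $n$ is even. Integrating in $t$, we find that the exterior derivative of $\Pi$ is $-\Omega$. That is, $\divv X=-1$.

Let $B=B_\eps(p)$ be a small ball around $p\in S$. We map the boundary of $[0,\pi]\times B$ to $\sph^n$ by $x$ on $\{0\}\times B$, by $-x$ on $\{\pi\}\times B$, and by $F$ on $[0,\pi]\times\partial B$. This is a continuous, piecewise smooth map between closed oriented $n$-manifolds. The integral of the pull-back of $\Omega$ is therefore an integer multiple of $|\sph^n|=2q$. This integral equals $-2v(\eps)-2\int_{\partial B}\Pi$, so $k_p$ is an integer.

For $V=\n r$, equation \eqref{eq:beta} gives $\beta_t=(\cos t+\sin t\cot r)^d\,\iota_V\Omega$. As $d$ is odd,
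\begin{equation}\label{eq:radialflux}
\frac12\int_0^\pi(\cos t+\sin t\cot r)^d\,dt=\frac1{2\sin^dr}\int_r^{r+\pi}\sin^dt\,dt=f(r).\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{rem:two}
Up to a constant factor, $\Pi$ is the pull-back by $V$ of the transgression form in \cite{Ch}, and $k_p$ is the Poincar\'e index of $V$ at $p$. We will not need these facts. When $n=2$ we have $\Pi(w)=\Omega(V,\n_wV)$. Thus $\Pi$ is the connection form of $V$, and $|X|=|\n V|$.
\end{remark}

\section{Pointwise estimates for the flux field.}

For $0\leq j\leq d$ let $c_j:=\int_0^{\pi/2}\cos^{d-j}t\,\sin^jt\,dt>0$. Differentiating $\cos^{d-j-1}t\,\sin^{j+1}t$ we get
\begin{equation}\label{eq:cj}
(d-j-1)\,c_{j+2}=(j+1)\,c_j,\qquad 0\leq j\leq d-2.
\end{equation}
The number $\frac12\int_0^\pi\cos^{d-j}t\,\sin^jt\,dt$ equals $c_j$ for odd $j$ and vanishes for even $j$. With $\sigma_j$ the elementary symmetric functions, we define for $\lambda\in[0,\infty)^d$ and $u\geq0$
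\[
\Phi(\lambda):=\sum_{j\text{ odd}}c_j\,\sigma_j(\lambda),\qquad
P(u):=\Phi(u,\dots,u)=\sum_{j\text{ odd}}c_j\binom dj u^j.
\]
Then $P$ is an increasing bijection of $[0,\infty)$, and \eqref{eq:radialflux} says that
\begin{equation}\label{eq:Pf}
P(\cot r)=f(r),\qquad 0<r\leq\pi/2.
\end{equation}

Let $V$ be a unit field with flux field $X$, and fix a point outside $S$. Choose a tangent hyperplane $W$ orthogonal to $X$, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be the singular values of the linear map $L:W\to V^\perp$, $L(w)=\n_wV$.

\begin{lemma}\label{lem:minors}
With this notation we have
\begin{enumerate}
\item[(i)] $\mathcal{J}(V)^2\geq\prod_i(1+\lambda_i^2)$ and $|\n V|^2\geq\sum_i\lambda_i^2$;
\item[(ii)] $|X|\leq\Phi(\lambda)$;
\item[(iii)] if $n\geq4$, all $\lambda_i$ are positive and $|X|=\Phi(\lambda)$, then $X$ is parallel to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
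The block of $I+(\n V)^t\n V$ corresponding to $W$ is $I+L^tL$. Its Schur complement is at least $1$, because the whole matrix is at least $I$. This gives the first inequality in (i). The second one is clear.

Take orthonormal bases $w_1,\dots,w_d$ of $W$ and $e_1,\dots,e_d$ of $V^\perp$ in which $L$ is diagonal with entries $\lambda_i$. Let $A$ be the matrix of the orthogonal projection $W\to V^\perp$ in these bases. By \eqref{eq:beta}
\[
|X|=|\Pi(w_1,\dots,w_d)|=\Big|\frac12\int_0^\pi\det(\cos t\,A+\sin t\,L)\,dt\Big|
=\Big|\sum_{|J|\text{ odd}}c_{|J|}\det A_{J^c}\prod_{i\in J}\lambda_i\Big|.
\]
Here $J\subset\{1,\dots,d\}$, and $A_{J^c}$ is the principal submatrix with indices outside $J$; the empty determinant is $1$. The columns of $A$ have length at most $1$, so $|\det A_{J^c}|\leq1$ by Hadamard's inequality. This proves (ii).

Under the assumptions of (iii), every principal minor of $A$ of order $d-1$ has modulus $1$. Since $d\geq3$, each column of $A$ occurs in one of these minors, and so has length $1$. Hence every $w_i$ is orthogonal to $V$, and $W=V^\perp$.
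\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $\lambda\in[0,\infty)^d$ and define $u\geq0$ by $(1+u^2)^d=\prod_i(1+\lambda_i^2)$. Then $\Phi(\lambda)\leq P(u)$, with equality only if $\lambda=(u,\dots,u)$.
\end{lemma}

\begin{proof}
We may assume $d\geq3$. Let $\lambda$ maximize $\Phi$ on the compact subset of $[0,\infty)^d$ where $\prod_i(1+\lambda_i^2)=(1+u^2)^d$. It is enough to show that its entries are equal. Suppose they are not, and order them so that $\lambda_1=\min_i\lambda_i<\lambda_2$. Writing $\sigma_j'=\sigma_j(\lambda_3,\dots,\lambda_d)$, we have $\Phi=C_0+C_1(\lambda_1+\lambda_2)+C_2\lambda_1\lambda_2$, where $C_0$ does not depend on $\lambda_1,\lambda_2$ and
\[
C_1=\sum_jc_{j+1}\,\sigma'_j>0,\qquad C_2=\sum_jc_{j+3}\,\sigma'_{j+1}.
\]
Both sums run over the even $j$ with $0\leq j\leq d-3$. Since $\lambda_1$ is the smallest entry, $(j+1)\sigma'_{j+1}\geq(d-2-j)\lambda_1\sigma'_j$. By \eqref{eq:cj}, $(d-2-j)c_{j+3}=(j+2)c_{j+1}$. Therefore $c_{j+3}\sigma'_{j+1}\geq\lambda_1c_{j+1}\sigma'_j$ for each $j$, and $C_2\geq\lambda_1C_1$.

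Now move $\lambda_1$ and $\lambda_2$ according to
\[
\dot\lambda_1=(1+\lambda_1^2)\lambda_2,\qquad \dot\lambda_2=-(1+\lambda_2^2)\lambda_1.
\]
This preserves $(1+\lambda_1^2)(1+\lambda_2^2)$, and the entries stay non-negative for small positive time. At time zero
\[
\dot\Phi=(\lambda_2-\lambda_1)\big\{C_1+\lambda_2(C_2-\lambda_1C_1)+\lambda_1C_2\big\}>0,
\]
which contradicts maximality.
\end{proof}

We define a strictly increasing function $G_0$ on $[0,\infty)$ by $G_0(P(u)):=(1+u^2)^{d/2}$. By \eqref{eq:Pf} this means
\begin{equation}\label{eq:G0}
G_0(f(r))=\sin^{-d}r,\qquad 0<r\leq\pi/2.
\end{equation}

\begin{proposition}\label{prop:pointwise}
The function $G_0$ is convex, and every unit field satisfies
\[
\mathcal{J}(V)\geq G_0(|X|).
\]
Equality holds for the radial field. If $n\geq4$, then $X$ is parallel to $V$ at each point where equality holds and $X\neq0$.
\end{proposition}

\begin{proof}
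Differentiating \eqref{eq:G0} and using \eqref{eq:fprime} we get $G_0'(f(r))=1/D(r)$ on $(0,\pi/2)$, where
\[
D(r)=\frac{\sin^{d+1}r}{d\cos r}+\int_r^{\pi/2}\sin^dt\,dt,\qquad D'(r)=\frac{\sin^dr}{d\cos^2r}>0.
\]
Since $f$ is decreasing, $G_0'$ is increasing.

Let $u$ be as in Lemma \ref{lem:symmetric}. That lemma and Lemma \ref{lem:minors} give
\[
\mathcal{J}(V)\geq G_0(P(u))\geq G_0(\Phi(\lambda))\geq G_0(|X|).
\]
If equality holds and $X\neq0$, then $|X|=\Phi(\lambda)=P(u)>0$. So all $\lambda_i$ equal $u>0$, and (iii) in Lemma \ref{lem:minors} applies. For the radial field equality follows from \eqref{eq:radialvol}, \eqref{eq:G0} and Proposition \ref{prop:flux}.
\end{proof}

\section{A growth process for tubes.}

A \emph{core} is a connected finite union $\Ga\subset\sph^n$ of geodesic segments, or a single point. We denote its length by $\ell(\Ga)$. A \emph{tube} consists of a core $\Ga$ and a radius $\rho\in[0,\pi/2]$. Its \emph{body} is $N_\rho(\Ga):=\{\dist(\cdot,\Ga)\leq\rho\}$, and its \emph{size} is $\ell(\Ga)+2\rho$. Let $\kappa=|\sph^{d-1}|/d$ be the volume of the unit ball of $\rr^d$, and put
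\[
\omega(\rho):=\kappa\sin^d\rho.
\]

\begin{lemma}\label{lem:tubevolume}
Every tube satisfies
\[
|N_\rho(\Ga)|\leq v(\rho)+\omega(\rho)\,\ell(\Ga)\leq\omega(\rho)\,(\ell(\Ga)+2\rho).
\]
\end{lemma}

\begin{proof}
Consider a great circle $\theta\mapsto c(\theta)$ parametrized by arc-length. Almost every point of $\sph^n$ can be written uniquely as $\cos h\;c(\theta)+\sin h\;\xi$, with $0<h<\pi/2$ and $\xi$ a unit vector orthogonal to the plane of the circle. The volume element is $\cos h\,\sin^{d-1}h\;d\theta\,dh\,d\xi$, so the set of pairs $(h,\xi)$ with $h\leq\rho$ has total weight $\omega(\rho)$.

The ball $B_\rho(c(\theta_0))$ is given by $\cos h\cos(\theta-\theta_0)\geq\cos\rho$. For fixed $(h,\xi)$ this set of angles $\theta$ is empty if $h>\rho$. Otherwise it is an arc centered at $\theta_0$, whose length is at most $2\rho$ and does not depend on $\theta_0$. It follows that $v(\rho)\leq2\rho\,\omega(\rho)$. It also follows that
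\[
\big|N_\rho(c([0,l]))\setminus B_\rho(c(0))\big|\leq\omega(\rho)\,l.
\]
After subdividing, we can build any core from a point by attaching segments one at a time, each with an endpoint in the part already built and with total length $\ell(\Ga)$. Adding up the last estimate gives the first inequality.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that the bodies of two tubes $(\Ga,\rho)$ and $(\Ga',\rho')$ meet, and that $\rho\geq\rho'$. Then there is a tube of radius $\rho$ whose body contains both bodies and whose size is at most the sum of the two sizes.
\end{lemma}

\begin{proof}
Choose $x\in\Ga$ and $x'\in\Ga'$ with $\dist(x,x')\leq\rho+\rho'$, and let $\theta=\min\{\dist(x,x'),\rho-\rho'\}$. Let $O$ be the rotation that moves $x'$ a distance $\theta$ along a shortest geodesic towards $x$, and that fixes the orthogonal complement of the plane of this geodesic. Then $O$ moves no point of $\sph^n$ by more than $\theta$, so $N_{\rho'}(\Ga')\subset N_\rho(O\Ga')$. Moreover $\dist(x,Ox')\leq2\rho'$. As new core we take the union of $\Ga$, $O\Ga'$ and a shortest segment from $x$ to $Ox'$. Its length is at most $\ell(\Ga)+\ell(\Ga')+2\rho'$.
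\end{proof}

Now let $X$ be a vortex field. For each time $s\in[0,\pi/2]$ we construct a finite family of tubes, each with a charge in $\{-1,0,1\}$. Tubes of charge $0$ are called \emph{neutral}. We say that two tubes \emph{conflict} unless they have the same non-zero charge. The rules are these.
\begin{itemize}
\item At time $0$, each $p\in S$ contributes $|k_p|$ tubes with core $\{p\}$, radius $0$ and charge equal to the sign of $k_p$.
\item A charged tube keeps its core and has radius $s$ at time $s$. A neutral tube does not change.
\item When the bodies of two conflicting tubes meet, we replace them by the tube of Lemma \ref{lem:merge} and give it the sum of the two charges. We repeat this until conflicting tubes have disjoint bodies.
\end{itemize}
The sum of the charges of two conflicting tubes lies in $\{-1,0,1\}$. All radii at time $s$ are at most $s$, so a charged tube produced by a merger has radius $s$. Each merger lowers the number of tubes, so there are finitely many merging times and the process is well defined. The family at time $s$ is understood after all mergers at that time. Note that tubes with the same non-zero charge are allowed to overlap.

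Let $U_s^+$, $U_s^-$ and $U_s^0$ be the unions of the bodies of charge $1$, $-1$ and $0$ at time $s$. These three compact sets are pairwise disjoint, and their union $U_s$ increases with $s$. Let $m_\pm(s)$ be the number of tubes of charge $\pm1$. The total charge is conserved, so $m_+-m_-=2$ by \eqref{eq:total}. Each initial tube lies in the body of the tube that descends from it, and the charge of a tube is the sum of the charges of its initial ancestors. By disjointness we get
\begin{equation}\label{eq:enclosed}
\sum_{p\in S\cap U_s^\pm}k_p=\pm m_\pm(s).
\end{equation}
We put
\[
K(s):=\int_0^sm_-(t)\,dt.
\]
The next proposition says that negative charges let the tubes cover extra volume, but that they also force extra flux. Both effects are measured by $K$.

\begin{proposition}\label{prop:growth}
Let $X$ be a vortex field with $\int|X|<\infty$. For every $R\in(0,\pi/2]$ we have
\begin{enumerate}
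\item[(i)] $|U_R|\leq2v(R)+4\,\omega(R)K(R)$;
\item[(ii)] $\displaystyle\int_{U_R}|X|\geq\int_0^R\big(2q-|U_s|\big)\,ds+2qK(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Between merging times the sum of the sizes grows at rate $2(m_++m_-)=4+4m_-$, and it does not increase at a merger. So at time $R$ it is at most $4R+4K(R)$. Select two tubes of charge $1$; they have radius $R$. We apply the first bound of Lemma \ref{lem:tubevolume} to these two tubes and the second bound to all the others. Since $\omega$ is increasing, $|U_R|$ is at most $2v(R)$ plus $\omega(R)$ times the sum of the sizes minus $4R$. This is (i).

To prove (ii), divide $[0,R]$ at the merging times and let $(a,b)$ be one of the resulting intervals. For $s\in[a,b)$ we have $U_s^\pm=\{\delta_\pm\leq s\}$, where $\delta_\pm$ is the distance to the union of the cores of charge $\pm1$, with $\delta_-=\infty$ if there are none. Consider
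\[
\varphi_\pm:=\int_a^b\mathbf{1}_{U_s^\pm}\,ds=\big(b-\max\{\delta_\pm,a\}\big)_+,\qquad E_\pm:=\{a<\delta_\pm<b\}.
\]
The function $\varphi_\pm$ is $1$-Lipschitz, and its gradient vanishes almost everywhere outside $E_\pm$. From \eqref{eq:weak} and \eqref{eq:enclosed} we obtain
\begin{align}
\int_{E_+}|X|&\geq-\int\escpr{X,\n\varphi_+}=\int_a^b\big(q\,m_+-|U_s^+|\big)\,ds,\label{eq:plus}\\
\int_{E_-}|X|&\geq\int\escpr{X,\n\varphi_-}=\int_a^b\big(q\,m_-+|U_s^-|\big)\,ds.\label{eq:minus}
\end{align}
Since $U_s^+$, $U_s^-$ and $U_s^0$ are disjoint for each $s<b$, the sets $E_+$ and $E_-$ are disjoint and lie in $U_b\setminus U_a$. Hence the sets arising from different intervals are disjoint too. We add \eqref{eq:plus} and \eqref{eq:minus} over all the intervals, and use $m_++m_-=2+2m_-$ and $|U_s^+|\leq|U_s|$.
\end{proof}

\section{A sharp inequality for vortex fields.}

The extra flux in Proposition \ref{prop:growth} always outweighs the extra volume. The reason is the inequality
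\begin{equation}\label{eq:margin}
|\sph^d|>2\kappa,
\end{equation}
which holds because the orthogonal projection of a hemisphere of $\sph^d$ onto the unit $d$-ball strictly decreases volume.

\begin{proposition}\label{prop:levels}
Let $X$ be a vortex field. For every $\tau\geq0$
\begin{equation}\label{eq:levels}
\int(|X|-\tau)_+\geq\int(|X_0|-\tau)_+.
\end{equation}
If equality holds for $\tau=0$, then $X$ is a model field.
\end{proposition}

\begin{proof}
We may assume that $|X|$ is integrable. Let $R\in(0,\pi/2]$ satisfy $f(R)=\tau$. We have $|\partial B_s|\,f(s)=q-v(s)$, and $|X_0|\geq\tau$ exactly on the two balls of radius $R$ around the poles. So
\[
\int(|X_0|-\tau)_+=\int_0^R\big(2q-2v(s)\big)\,ds-2\tau\,v(R).
\]
On the other hand, by Proposition \ref{prop:growth} and $K(s)\leq K(R)$,
\begin{align*}
\int(|X|-\tau)_+&\geq\int_{U_R}|X|-\tau|U_R|\\
&\geq\int(|X_0|-\tau)_++K(R)\Big\{2q-4\int_0^R\omega(s)\,ds-4\tau\,\omega(R)\Big\}.
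\end{align*}
By \eqref{def:model}, $\tau\,\omega(R)=\kappa\int_R^{\pi/2}\sin^dt\,dt$. Hence the expression in braces equals
\[
2\big(|\sph^d|-2\kappa\big)\int_0^{\pi/2}\sin^dt\,dt,
\]
which is positive by \eqref{eq:margin}. This proves \eqref{eq:levels}.

Suppose that equality holds for $\tau=0$, so that $R=\pi/2$. Then $K(\pi/2)=0$. For small $s>0$ no merger has taken place and $m_-(s)$ is the number of initial negative tubes. Hence no $k_p$ is negative. By \eqref{eq:total} there are exactly two initial tubes, located at points $p_1$ and $p_2$ that may coincide. They never merge, and $U_s=B_s(p_1)\cup B_s(p_2)$.

Equality also requires $|U_s|=2v(s)$ for almost every $s<\pi/2$, so $p_2=-p_1$. Let $r=\dist(\cdot,p_1)$. Equality in \eqref{eq:plus} gives $X=|X|\,\n r$ where $0<r<\pi/2$, and $X=-|X|\,\n r$ where $\pi/2<r<\pi$. By continuity $X$ vanishes at the points of the equator outside $S$. Write $X=h\,\n r$. The equation $\divv X=-1$ reads $\partial_r(h\sin^dr)=-\sin^dr$. So $h=f(r)$ on every open meridian that avoids $S$, and then everywhere by continuity.
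\end{proof}

\begin{theorem}\label{th:vortex}
Let $G:[0,\infty)\to[0,\infty)$ be convex and non-decreasing. Then every vortex field $X$ satisfies
\[
\int G(|X|)\geq\int G(|X_0|).
\]
If $G$ is strictly increasing and the two sides are finite and equal, then $X$ is a model field.
\end{theorem}

\begin{proof}
There is a non-negative measure $\mu$ on $[0,\infty)$ such that $G(x)=G(0)+\int(x-\tau)_+\,d\mu(\tau)$. Integrating \eqref{eq:levels} with respect to $\mu$ gives the inequality.

In the case of equality, $|X|$ is integrable and \eqref{eq:levels} is an equality for $\mu$-almost every $\tau$. As $G$ is strictly increasing, $\mu([0,\eps))>0$ for every $\eps>0$. Both sides of \eqref{eq:levels} are continuous in $\tau$, so equality holds for $\tau=0$.
\end{proof}

\begin{remark}
Bounding an energy by the norm of a field whose divergence is concentrated at the singularities is the method of Brezis, Coron and Lieb \cite{BCL}. There the positions and the degrees of the singularities are prescribed. In Theorem \ref{th:vortex} they are free, and the integrality of the charges is essential: with small fractional charges spread evenly over the sphere, $\int|X|$ can be made arbitrarily small.
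\end{remark}

\section{Classification of the minimizing unit vector fields.}

We first determine which unit fields have the model as their flux field.

\begin{lemma}\label{lem:rigid}
Let $V$ be a unit field whose flux field is $X_0=f(r)\n r$.
\begin{enumerate}
\item[(i)] If $n=2$, then $V$ makes a constant angle with $\n r$. Conversely, every such field has flux field $X_0$.
\item[(ii)] If $V$ is parallel to $X_0$ wherever $X_0\neq0$, then $V$ is a radial field.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of a finite subset of $\sph^n$ is connected. When $n=2$, the connection forms of two unit fields differ by the differential of the oriented angle between them. So (i) follows from Remark \ref{rem:two} and Proposition \ref{prop:flux}. In (ii) the continuous function $\escpr{V,\n r}$ takes only the values $\pm1$ off the equator, and hence everywhere. It is therefore constant.
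\end{proof}

\begin{theorem}\label{th:main}
Let $n\geq2$ be even and let $V$ be a smooth unit vector field on the complement of a finite subset of the unit sphere $\sph^n$. Then
\[
\vol(V)\geq\pi\,|\sph^{n-1}|.
\]
Moreover
\begin{enumerate}
\item[(i)] if $n\geq4$, equality holds if and only if $V$ is a radial field;
\item[(ii)] if $n=2$, equality holds if and only if $V$ makes a constant angle with a radial field.
\end{enumerate}
\end{theorem}

\begin{proof}
The flux field $X$ of $V$ is a vortex field by Proposition \ref{prop:flux}. Proposition \ref{prop:pointwise}, Theorem \ref{th:vortex} and \eqref{eq:radialvol} give
\[
\vol(V)\geq\int G_0(|X|)\geq\int G_0(|X_0|)=\vol(\n r)=\pi|\sph^{n-1}|.
\]
If equality holds, then $X$ is a model field and $\mathcal{J}(V)=G_0(|X|)$ at every point outside $S$. For $n\geq4$ we conclude from Proposition \ref{prop:pointwise} and (ii) in Lemma \ref{lem:rigid} that $V$ is radial. For $n=2$ we have $\mathcal{J}(V)=(1+|X|^2)^{1/2}$, and both implications follow from (i) in Lemma \ref{lem:rigid}.
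\end{proof}

\begin{remark}
On $\sph^2$ the bound is $2\pi^2$. For fields that are singular only at two antipodal points this inequality is contained in \cite{BCJ}. The result in \cite{BG} concerns a different class, since the closure of the graph of a radial field has two fibers as boundary.
\end{remark}

The same argument applies to other functionals.

\begin{theorem}\label{th:energy}
Let $n\geq2$ be even and $n-1\leq\gamma<n$. Then every unit field on $\sph^n$ satisfies
\[
\int|\n V|^\gamma\geq(n-1)^{\gamma/2}\,|\sph^{n-1}|\int_0^\pi|\cot r|^\gamma\,\sin^{n-1}r\,dr,
\]
with the same cases of equality as in Theorem \ref{th:main}.
\end{theorem}

\begin{proof}
Define $G_\gamma$ by $G_\gamma(P(u)):=d^{\gamma/2}u^\gamma$. Since $\gamma\geq d$, the polynomial $P(u)$ is a concave, strictly increasing function of $u^\gamma$. Hence $G_\gamma$ is convex and strictly increasing.

With $\lambda$ as in Lemma \ref{lem:minors}, let $\bar u=(\sum_i\lambda_i^2/d)^{1/2}$. The Maclaurin and Cauchy--Schwarz inequalities give $\sigma_j(\lambda)\leq\binom dj\bar u^j$, and equality for $j=1$ requires all $\lambda_i$ to be equal. So $|X|\leq\Phi(\lambda)\leq P(\bar u)$, and
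\[
|\n V|^\gamma\geq d^{\gamma/2}\bar u^\gamma\geq G_\gamma(|X|).
\]
The radial field gives equality. If equality holds at a point where $X\neq0$, then all $\lambda_i$ are equal and positive, and $|X|=\Phi(\lambda)$. Finally $\int G_\gamma(|X_0|)$ is the right-hand side in the statement, which is finite because $\gamma<n$. We conclude as in the proof of Theorem \ref{th:main}.
\end{proof}

\begin{corollary}\label{cor:radius}
On the round two-sphere of radius $a>0$, every smooth unit vector field with finitely many singularities has volume at least
\[
2\pi a\int_0^\pi\sqrt{a^2\sin^2r+\cos^2r}\;dr.
\]
Equality holds if and only if the field makes a constant angle with a radial field.
\end{corollary}

\begin{proof}
If $V$ is the corresponding unit field on the unit sphere, the volume is $\int a\,(a^2+|\n V|^2)^{1/2}$. By Remark \ref{rem:two}, $|\n V|=|X|$, and $f(r)=\cot r$ when $n=2$. We apply Theorem \ref{th:vortex} to $G(x)=a(a^2+x^2)^{1/2}$, and then (i) in Lemma \ref{lem:rigid}.
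\end{proof}

\begin{remark}
For $n=2$ and $\gamma=1$, Theorem \ref{th:energy} reads $\int|\n V|\geq4\pi$. This integral is the sub-Riemannian area of the graph of $V$ in the unit tangent bundle, with the horizontal distribution of the Levi-Civita connection. It is also the limit, as the fibers become long, of the rescaled area functional studied in \cite{PCS}.
\end{remark}

\begin{remark}
For $n\geq4$ the proof of Proposition \ref{prop:pointwise} uses that the sphere has radius one. We make no claim about the volume for other radii in these dimensions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} V. Borrelli and O. Gil-Medrano, \emph{Area-minimizing vector fields on round 2-spheres}, J. Reine Angew. Math. \textbf{640} (2010), 85--99.

\bibitem{BCL} H. Brezis, J.-M. Coron and E. H. Lieb, \emph{Harmonic maps with defects}, Comm. Math. Phys. \textbf{107} (1986), 649--705.

\bibitem{BCJ} F. G. B. Brito, P. M. Chac\'on and D. L. Johnson, \emph{Unit vector fields on antipodally punctured spheres: big index, big volume}, Bull. Soc. Math. France \textbf{136} (2008), 147--157.

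\bibitem{BCN} F. G. B. Brito, P. M. Chac\'on and A. M. Naveira, \emph{On the volume of unit vector fields on spaces of constant sectional curvature}, Comment. Math. Helv. \textbf{79} (2004), 300--316.

\bibitem{BCGN} F. G. B. Brito, J. Conrado, I. Gon\c{c}alves and A. V. Nicoli, \emph{Area minimizing unit vector fields on antipodally punctured unit 2-sphere}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 1225--1232.

\bibitem{BGG} F. G. B. Brito, A. O. Gomes and I. Gon\c{c}alves, \emph{Poincar\'e index and the volume functional of unit vector fields on punctured spheres}, Manuscripta Math. \textbf{161} (2020), 487--499.

\bibitem{BW} F. G. B. Brito and P. G. Walczak, \emph{On the energy of unit vector fields with isolated singularities}, Ann. Polon. Math. \textbf{73} (2000), 269--274.

\bibitem{Ch} S.-S. Chern, \emph{A simple intrinsic proof of the Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. \textbf{45} (1944), 747--752.

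\bibitem{Gi} O. Gil-Medrano, \emph{The volume of vector fields on Riemannian manifolds: main results and open problems}, Lecture Notes in Math. 2336, Springer, 2023.

\bibitem{GZ} H. Gluck and W. Ziller, \emph{On the volume of a unit vector field on the three-sphere}, Comment. Math. Helv. \textbf{61} (1986), 177--192.

\bibitem{GW} M. X. Goemans and D. P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput. \textbf{24} (1995), 296--317.

\bibitem{Je} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem{Jo} D. L. Johnson, \emph{Volumes of flows}, Proc. Amer. Math. Soc. \textbf{104} (1988), 923--931.

\bibitem{Mi} J. Milnor, \emph{Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem}, Amer. Math. Monthly \textbf{85} (1978), 521--524.

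\bibitem{PCS} D. Palmer, A. Chern and J. Solomon, \emph{Lifting directional fields to minimal sections}, arXiv:2405.03853.

\bibitem{Pe} S. L. Pedersen, \emph{Volumes of vector fields on spheres}, Trans. Amer. Math. Soc. \textbf{336} (1993), 69--78.

\bibitem{Sa} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.

\end{thebibliography}

\end{document}
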